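# Planar Graph Homomorphisms with Complex Weights: Dichotomies from Quantum Crossovers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the planar graph homomorphism problem $\mathrm{Pl\text{-}GH}(M)$ for symmetric matrices $M$ with complex algebraic entries. We prove that it is polynomial-time computable or #P-hard for every connected nonsingular $M$ of odd order. The same dichotomy holds for every connected $M$, of any order and rank, when the input may precolor vertices with one fixed color (one per side if $M$ is bipartite). For every $M$, we also show that graphs which become planar after deleting two vertices are as hard as arbitrary graphs.

The main tool is a dichotomy for planar counting constraint satisfaction problems that can build a *crossover*. This is a planar gadget that obeys the algebraic laws of a wire crossing, although it need not be one. No assumption is made on the quantum automorphism group. The classification of $\mathrm{Pl\text{-}GH}(M)$ for all complex matrices remains open.

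## 1 Introduction

A symmetric $q\times q$ matrix $M$ assigns to each multigraph $G$ the partition function
$$Z_M(G)=\sum_{\sigma:V(G)\to[q]}\ \prod_{uv\in E(G)}M(\sigma(u),\sigma(v)).$$
When $M$ is an adjacency matrix, this counts graph homomorphisms. We write $\mathrm{GH}(M)$ for the problem of computing $Z_M$, and $\mathrm{Pl\text{-}GH}(M)$ for its restriction to planar graphs. We call $M$ *connected* or *bipartite* according to the graph of its nonzero entries.

The complexity of $\mathrm{GH}(M)$ was classified in four stages: for 0-1 entries [DG00], non-negative entries [BG05], real entries [GGJT10], and complex entries [CCL13]. Cai and Chen [CC17] extended the dichotomy to all counting constraint satisfaction problems (#CSP) with complex weights.

Planarity brings additional algorithms, notably Valiant's holographic algorithms [Val08]. On the Boolean domain the planar classification is complete [GW20, CF19]. Cai and Maran treated real matrices of order three and non-negative full-rank matrices of order four [CM23, CM24]. Cai, Maran and Young [CMY26] handled non-negative matrices of any order whose colors can be separated by planar gadgets. They identified the quantum automorphism group as the obstruction to such a separation. After further progress [MCT26], the non-negative case was settled by Cai and Tang [CT26] and by Liu and Meng [LM26]. To our knowledge, no planar dichotomy for complex weights was known beyond the Boolean domain.

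The new difficulty comes from complex Hadamard matrices. Their entries all have the same modulus, so the non-negative theory does not apply to them directly. On general graphs one shows that such a matrix is hard unless, after normalization, its rows form a group [GGJT10, CCL13]. That argument pins vertices to particular colors. Planar instances cannot in general do this, because they do not distinguish quantum isomorphic matrices [MR20, CY24].

This paper works with the quantum symmetry instead of trying to break it. We prove three results for complex symmetric matrices.

1. If $M$ is connected, nonsingular and of odd order, then $\mathrm{Pl\text{-}GH}(M)$ is polynomial-time computable or #P-hard (Theorem 5.4).
2. The same holds for every connected $M$ once one color, or one per side if $M$ is bipartite, can be pinned (Theorem 6.5). This covers $\mathrm{Pl\text{-}GH}(M)$ for all matrices with a row of ones, such as lattice gases. Their tractable cases are those that agree on planar graphs with a matrix tractable on all graphs (Corollary 6.6).
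3. For every $M$, the problem $\mathrm{GH}(M)$ reduces to its restriction to graphs that are planar after deleting two vertices (Theorem 7.2). So the dichotomy of [CCL13] holds unchanged on $K_7$-minor-free graphs.

In Section 3 we show that a planar problem with a crossover is equivalent to an unrestricted #CSP on a new domain. The given constraints need not slide through the crossover, and most of the work goes into removing this assumption. Section 4 builds crossovers, and Sections 5–7 give the applications.

Several ingredients come from earlier work. Crossing two wires with three additions is classical [McC81], and our Latin gadgets are a special kind of quantum Latin square [MV16]. The new domain is supplied by Doplicher–Roberts duality [DR89], which plays the role of the reconstruction theorem of [FLS07]. Crossings twisted by finite groups appear in [MRV19]. The loop in Lemma 3.5 is the regular-representation loop of quantum topology [RT91]. Purification, pinning and twin reduction follow [BG05, GGJT10, CCL13].

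## 2 Preliminaries

Graphs may have loops and parallel edges. The symbol $\le$ denotes polynomial-time Turing reducibility, and $\equiv$ denotes equivalence.

Let $X$ be a set of size $n$, and let $V=\mathbb C^X$ have the orthonormal basis $(e_a)_{a\in X}$. A *tensor* is a linear map $V^{\otimes k}\to V^{\otimes l}$, and a function of $k$ variables is a vector in $V^{\otimes k}$. We write $I$ for an identity map, $E_a$ for the projection onto $e_a$, and
$$\Delta e_a=e_a\otimes e_a,\qquad \mathbf 1=\sum_a e_a.$$

**Definition 2.1.** A *language* $\mathcal F$ is a finite set of tensors with algebraic entries. A *planar gadget* over $\mathcal F$ is built from $\mathcal F\cup\{I,\Delta,\Delta^\dagger,\mathbf 1,\mathbf 1^\dagger\}$ by composition and tensor product. The problem $\mathrm{Pl}(\mathcal F)$ is to evaluate a given gadget with no inputs or outputs.

Sweeping a line across a drawing translates, in polynomial time, between such expressions and plane networks with terminals on the outer face. Thus $\mathrm{Pl}(\mathcal F)$ is the planar version of $\#\mathrm{CSP}(\mathcal F)$, and $\mathrm{Pl}(\{M\})\equiv\mathrm{Pl\text{-}GH}(M)$. The *cup* $\Delta\mathbf 1$ and its adjoint, the *cap*, bend inputs into outputs and back. So every tensor may be regarded as a vector.

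**Lemma 2.2.** Let $\lambda_1,\dots,\lambda_r$ be distinct nonzero algebraic numbers. Suppose that for each $j\ge1$, a gadget over $\mathcal F$ with value $F_j=\sum_i\lambda_i^jT_i$ can be built in time polynomial in $j$. Then $\mathrm{Pl}(\mathcal F\cup\{F\})\le\mathrm{Pl}(\mathcal F)$ in each of the following cases.

- (a) $F=\sum_i\varphi(\lambda_i)T_i$, where $\varphi$ is a homomorphism from the multiplicative group $\langle\lambda_1,\dots,\lambda_r\rangle$ to the nonzero algebraic numbers.
- (b) $F=T_1$, where all $\lambda_i$ are positive and $\lambda_1$ is the largest.

*Proof.* Replace all $m$ occurrences of $F$ in an instance by $F_j$. The value is $\sum_\mu \gamma_\mu\mu^j$, where $\mu$ ranges over the polynomially many distinct products of $m$ of the $\lambda_i$. A Vandermonde system yields the $\gamma_\mu$. The required value is $\sum_\mu \gamma_\mu\varphi(\mu)$ in case (a), and $\gamma_{\lambda_1^m}$ in case (b). ∎

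**Definition 2.3.** The tensors *available* from $\mathcal F$ form the smallest class that contains $\mathcal F$ and is closed under planar gadgets, algebraic scalar multiples, and Lemma 2.2. We call $\mathcal F$ *self-adjoint* if the adjoints of its members are available.

By induction, $\mathrm{Pl}(\mathcal G)\le\mathrm{Pl}(\mathcal F)$ for every finite set $\mathcal G$ of available tensors. If $\mathcal F$ is self-adjoint, then the adjoint of every available tensor is available.

### 2.1 Thickening Gadgets

Let $F$ be an available unary or binary function. Parallel copies of $F$ give its entrywise powers $F^{\circ j}$. So we may apply any homomorphism $\varphi$ to its nonzero entries. In particular, the complex conjugate $\overline F$, the indicator of the support, and the entrywise inverse on the support are available. It follows that languages of unary and binary functions are self-adjoint.

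The nonzero entries of $F$ generate a group of the form $\mu\times\mathbb Z^d$, where $\mu$ is a finite group of roots of unity. Projection onto $\mu$ gives an available function $F^{\rm ph}$. Sending $\mu$ to $1$ and a basis of $\mathbb Z^d$ to distinct primes gives an available non-negative function $F^{\rm mod}$. A ratio of products of nonzero entries of $F$ is a root of unity exactly when the corresponding ratio for $F^{\rm mod}$ is $1$.

### 2.2 Stretching Gadgets

Let $T$ be an available positive semidefinite operator on $V^{\otimes k}$. Apply Lemma 2.2(a) to the powers $T^j$ with $\varphi(\lambda)=\lambda^{-1}$. This shows that the pseudo-inverse $T^+$ is available.

### 2.3 Known Dichotomies

We need only the following part of the non-negative classification.

**Theorem 2.4** ([CT26, LM26]). Let $K$ be symmetric with non-negative algebraic entries, and suppose $\mathrm{Pl\text{-}GH}(K)$ is not #P-hard. Then each non-bipartite connected component of $K$ is, after renaming colors,
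$$xx^{\mathsf T}\otimes B_1\otimes\dots\otimes B_m,\qquad B_i=\begin{pmatrix}1&b_i\\ b_i&1\end{pmatrix},$$
where $x$ is a positive vector, $m\ge0$, and $0<b_i\ne1$.

**Theorem 2.5** ([CC17]; [CCL13] for $\mathrm{GH}$). For every language $\mathcal F$, the problem $\#\mathrm{CSP}(\mathcal F)$ is polynomial-time computable or #P-hard.

## 3 Dichotomy for languages with a crossover

Given an operator $\chi$ on $V\otimes V$, let $c_{m,k}$ be the product of $mk$ copies of $\chi$ that moves $m$ wires across the $k$ wires to their right. For example, $c_{1,2}=(I\otimes\chi)(\chi\otimes I)$.

**Definition 3.1.** A map $T:V^{\otimes k}\to V^{\otimes l}$ is *transparent* if
$$c_{1,l}(I\otimes T)=(T\otimes I)c_{1,k}.$$
We call $\chi$ a *crossover* if it is unitary, $\chi^2=I$, $\chi\Delta=\Delta$, and $\mathbf 1$, $\Delta$ and $\chi$ are transparent.

The ordinary swap is a crossover for which every map is transparent. For a general crossover, transparency of $\chi$ is the braid relation, and $c_{m,k}^{-1}=c_{k,m}$. Transparent maps are closed under linear combinations, composition, tensor products and adjoints. They slide through $c_{m,k}$ on either side.

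For the rest of this section, $\mathcal F$ is self-adjoint and $\chi$ is an available crossover.

**Lemma 3.2.** There is an $n$-element set $\widetilde X$, with $\widetilde V=\mathbb C^{\widetilde X}$, and an injective linear map $\Phi$ from transparent maps $V^{\otimes k}\to V^{\otimes l}$ to maps $\widetilde V^{\otimes k}\to\widetilde V^{\otimes l}$, with these properties.

- (a) $\Phi$ preserves identities, composition, tensor products, adjoints, $\Delta$ and $\mathbf 1$. It sends $\chi$ to the ordinary swap.
- (b) Its image contains every map equivariant under all permutations of $\widetilde X$.
- (c) If $\mathcal G$ is a language of transparent tensors, then $\Phi(\mathcal G)$ has algebraic entries, and
$$\mathrm{Pl}(\mathcal G)\le\#\mathrm{CSP}(\Phi(\mathcal G))\le\mathrm{Pl}(\mathcal G\cup\{\chi\}).$$

*Proof.* We use the Doplicher–Roberts theorem [DR89]; see also [Müg07]. It concerns a symmetric tensor $C^*$-category with conjugates, direct sums, subobjects, simple unit and trivial twists. Such a category is equivalent, as a symmetric tensor $*$-category, to the finite-dimensional unitary representations of a compact group.

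Take the powers of $V$ as objects and the transparent maps as morphisms, and adjoin direct sums and subobjects. The maps $c_{m,k}$ form a symmetry, and cups and caps give conjugates. The twist is trivial because $\chi$ fixes the cup. Let $\Phi$ be the resulting equivalence, and put $\widetilde V=\Phi(V)$.

The maps $\Phi(\Delta)$ and $\Phi(\mathbf 1)$ make $\widetilde V$ a commutative special dagger Frobenius algebra. Such an algebra is the copying map of an orthonormal basis $\widetilde X$ [CPV13]. Evaluating a closed loop gives $|\widetilde X|=n$. The compact group preserves $\Phi(\Delta)$, so it permutes this basis. As $\Phi$ is full, (b) follows.

For (c), note that $\Phi$ preserves the value of every closed gadget. An arbitrary instance over $\Phi(\mathcal G)$ can be drawn with swaps. It is therefore the image of a planar gadget over $\mathcal G\cup\{\chi\}$, and its value is algebraic. In particular, all power sums of the entries of each member of $\Phi(\mathcal G)$ are algebraic. By Newton's identities, so are the entries. ∎

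It remains to replace the members of $\mathcal F$ by transparent tensors. We measure their failure to be transparent with a finite-dimensional algebra.

For $\alpha,\beta\in V^{\otimes m}$, let $b(\alpha,\beta)$ be the family of operators
$$(I\otimes\beta^\dagger)\,c_{m,k}\,(\alpha\otimes I)\quad\text{on }V^{\otimes k},\qquad k\ge0.$$
Let $\mathcal B$ be the span of all these families. For transparent $\theta$ we have
$$b(\alpha\otimes\alpha',\beta\otimes\beta')=b(\alpha,\beta)\,b(\alpha',\beta'),\qquad b(\theta\alpha,\beta)=b(\alpha,\theta^\dagger\beta).\tag{1}$$
So $\mathcal B$ is a unital algebra generated by the elements $p_{ij}=b(e_i,e_j)$. A map is transparent exactly when it commutes with $\mathcal B$.

**Lemma 3.3.** The algebra $\mathcal B$ is finite-dimensional and closed under adjoints. Each $p_{ii}$ is an orthogonal projection.

*Proof.* Sliding a cup across $k$ wires gives
$$(I\otimes c_{1,k})(\mathrm{cup}\otimes I)=(c_{k,1}\otimes I)(I\otimes\mathrm{cup}).$$
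Take the coefficient of $e_i$ on the first wire and of $e_j$ on the last. This gives $p_{ij}=p_{ij}^\dagger$. Equation (1) with $\theta=\Delta$ gives $p_{ii}^2=p_{ii}$.

In $\widetilde V^{\otimes n}$, consider the projection onto the span of the orderings $r=(r_1,\dots,r_n)$ of $\widetilde X$. For $i\in[n]$, consider also the map that sends $e_x\otimes e_r$ to $e_r$ if $r$ is an ordering with $r_i=x$, and to $0$ otherwise. By Lemma 3.2(b), these are the images of transparent maps $\Pi$ and $\theta_i$. They satisfy
$$\sum_i\theta_i^\dagger\theta_i=I\otimes\Pi,\qquad\theta_i\theta_i^\dagger=\Pi.\tag{2}$$

Given $m$ wires, adjoin the transparent unit vector $\pi$ proportional to $\Pi\mathbf 1^{\otimes n}$. Then absorb the $m$ wires one at a time with the $\theta_i$. This produces transparent maps $\theta:V^{\otimes m}\to V^{\otimes n}$ with $\sum_\theta\theta^\dagger\theta=I$. By (1), $b(\alpha,\beta)=\sum_\theta b(\theta\alpha,\theta\beta)$. Hence $\dim\mathcal B\le n^{2n}$. ∎

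Write $\xi\succeq\eta$ if $\eta=T\xi$ for some transparent $T$. This relation is compatible with tensor products. It holds exactly when the annihilator of $\xi$ in $\mathcal B$ is contained in that of $\eta$. For the nontrivial direction, define $T(b\xi)=b\eta$, and extend by zero on the submodule $(\mathcal B\xi)^\perp$. By Lemma 3.3, we obtain:

> Every chain $\xi_1\preceq\xi_2\preceq\cdots$ contains a step with $\xi_j\succeq\xi_{j+1}$. $\qquad(3)$

For a vector $\xi$, let $\widehat\xi=\sum_a e_a\otimes\xi\otimes e_a$ be $\xi$ placed inside a cup. For any tensor $T$, let $T^\natural$ be its orthogonal projection onto the transparent tensors of the same shape.

**Lemma 3.4.** If $T$ is available, then so is $T^\natural$. If $\xi$ and $\eta$ are available and $\xi\succeq\eta$, then $\eta=T\xi$ for some available transparent $T$.

*Proof.* Bending legs preserves inner products and transparency. So for the first claim we may consider a vector $\xi\in V^{\otimes k}$. Put $\Lambda=\frac1n\sum_ip_{ii}$. Then $\Lambda\xi$ is a planar gadget, namely a closed wire around $\xi$:
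$$\Lambda\xi=\tfrac1n(I\otimes\mathrm{cap})(c_{1,k}\otimes I)\,\widehat\xi.$$
We have $0\le\Lambda\le I$. A vector is fixed by $\Lambda$ exactly when it is fixed by every $p_{ii}$. Since $c_{1,k}$ is unitary, this means that it is transparent. Lemma 2.2(b), applied to $\Lambda^j\xi$, now gives $\xi^\natural$.

For the second claim, let $\eta=T_0\xi$ with $T_0$ transparent, and put $\rho=(\xi\xi^\dagger)^\natural$. On operators, $\natural$ is the trace-preserving conditional expectation onto a $*$-subalgebra, so $\rho\ge0$. The projection $P$ onto $\ker\rho$ is transparent. Hence $\|P\xi\|^2=\operatorname{tr}(P\rho)=0$, and $\rho\rho^+\xi=\xi$.

Also $(\eta\xi^\dagger)^\natural=T_0\rho$. Therefore $T=(\eta\xi^\dagger)^\natural\rho^+$ is available, is transparent, and sends $\xi$ to $\eta$. ∎

**Lemma 3.5.** For every nonzero vector $\xi$, there are $a,p\ge1$ with $\xi^{\otimes a}\succeq\xi^{\otimes(a+p)}$.

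*Proof.* Normalize $\xi\in V^{\otimes k}$. Let $\omega=\sum_\alpha b(\alpha,\alpha)$, summed over an orthonormal basis of the range of $\Pi$. By (1), $n\Lambda\omega$ is the same sum taken over the range of $I\otimes\Pi$. By (1) and (2), it equals $n\omega$. So every vector in the range of $\omega$ is transparent.

The operator $R=(\xi^\dagger\otimes I)c_{n,k}(I\otimes\xi)$ on $V^{\otimes n}$ commutes with $\Pi$ and fixes $\pi$. Thus $\Pi R$ is not nilpotent, and for some $p\ge1$,
$$\langle\xi^{\otimes p},\omega\,\xi^{\otimes p}\rangle=\operatorname{tr}(\Pi R^p)\ne0.$$
So $\xi^{\otimes p}$ has a nonzero inner product with a transparent vector. That is, $\xi^{\otimes p}\succeq1$. We get a chain $\xi^{\otimes p}\preceq\xi^{\otimes2p}\preceq\cdots$, and (3) applies. ∎

**Theorem 3.6.** Let $\mathcal F$ be a self-adjoint language with an available crossover. Then $\mathrm{Pl}(\mathcal F)\equiv\#\mathrm{CSP}(\widetilde{\mathcal F})$ for some language $\widetilde{\mathcal F}$. In particular, $\mathrm{Pl}(\mathcal F)$ is polynomial-time computable or #P-hard.

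*Proof.* Regard the members of $\mathcal F$ as nonzero vectors $F_1,\dots,F_r$. We rewrite a given instance in three steps. All tensors introduced along the way depend only on $\mathcal F$, and are available by Lemma 3.4.

*Step 1: make the constraints movable.* We always have $\widehat\xi\succeq\xi$, by applying $\mathbf 1^\dagger$ to the two outer legs. Apply (3) to the chain obtained by repeatedly placing $F_i$ inside a cup. This gives an available $\xi_i$ with $\xi_i\succeq F_i$ and $\xi_i\succeq\widehat{\xi_i}$. Replace each occurrence of $F_i$ by $\xi_i$ followed by a transparent tensor.

Since $I\otimes\xi_i=(I\otimes\mathrm{cap})(\widehat{\xi_i}\otimes I)$, there is an available transparent $T_i$ with
$$I\otimes\xi_i=T_i(\xi_i\otimes I).$$
This identity moves $\xi_i$ to the left across one wire.

*Step 2: move them out.* Take one occurrence of $\xi_i$ and move it to the far left. There it can be slid to the beginning of the computation. This increases the width by a constant and adds at most one tensor per wire crossed. Do this for all occurrences, one type at a time. The value of the instance becomes
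$$N\big(\xi_1^{\otimes m_1}\otimes\dots\otimes\xi_r^{\otimes m_r}\big),$$
where $N$ is a gadget of polynomial size made of transparent tensors.

*Step 3: bound the exponents.* By Lemma 3.5, a fixed available transparent tensor sends $\xi_i^{\otimes a_i}$ to $\xi_i^{\otimes(a_i+p_i)}$. Adding copies of it to $N$, we may assume $m_i<a_i+p_i$. The value is now $N\eta$, where $\eta$ lies in a fixed finite set. Since $N$ is transparent, $N\eta=N\eta^\natural$.

We have shown $\mathrm{Pl}(\mathcal F)\le\mathrm{Pl}(\mathcal G)$ for a finite set $\mathcal G$ of available transparent tensors. Lemma 3.2(c) gives
$$\mathrm{Pl}(\mathcal F)\le\mathrm{Pl}(\mathcal G)\le\#\mathrm{CSP}(\Phi(\mathcal G))\le\mathrm{Pl}(\mathcal G\cup\{\chi\})\le\mathrm{Pl}(\mathcal F).$$
Theorem 2.5 completes the proof. ∎

## 4 Crossovers from Latin gadgets

In this section $\mathcal F$ is self-adjoint and satisfies the following condition.

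> **(P)** Every available function $v:X^2\to(0,1]$ with $v(a,a)=1$ for all $a$ is identically $1$.

In our applications, (P) will hold unless the problem is #P-hard. It lets us prove identities between gadgets by checking them on a few vectors.

**Lemma 4.1.** Let $k\in\{2,3\}$. Let $U$ be an available operator on $V^{\otimes k}$ with $\|U\|\le1$ that fixes every $e_a^{\otimes k}$.

- (a) If $U$ sends no standard basis vector to zero, then $U$ is unitary.
- (b) If $U$ fixes every tensor product of one $e_a$ and $k-1$ copies of $\mathbf 1$, in every order, then $U=I$.

*Proof.* (a) Let $d(x_1,\dots,x_k)\in(0,1]$ be the diagonal entries of $A=U^\dagger U$. It suffices to prove $d=1$, since $0\le A\le I$.

For $k=2$, the function $d$ is the gadget
$$(\Delta^\dagger\otimes\Delta^\dagger)(I\otimes A\otimes I)(\Delta\mathbf 1\otimes\Delta\mathbf 1),$$
so (P) applies. For $k=3$, the same argument applied to $(\Delta^\dagger\otimes I)A(\Delta\otimes I)$ gives $d(a,a,c)=1$. Closing the third wire with a cup and cap shows that $\frac1n\sum_cd(a,b,c)$ is available. It equals $1$ by (P), so $d=1$.

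(b) Consider
$$U'=\sum_a(E_a\otimes I)U(E_a\otimes I)=(\Delta^\dagger\otimes I)(I\otimes U)(\Delta\otimes I).$$
This contraction fixes all $e_a^{\otimes k}$ and all $e_a\otimes\mathbf 1^{\otimes(k-1)}$. The adjoint of a contraction has the same fixed vectors, so $U'$ kills no basis vector. By (a), $U'$ is unitary. A contraction with unitary diagonal blocks has no other nonzero blocks, so $U=U'$.

Thus $U$ commutes with the projections $E_a$ on the first wire. By symmetry, it commutes with those on the last wire. Every basis vector is obtained by applying such projections to $\mathbf 1\otimes e_b$ when $k=2$, or to $\mathbf 1\otimes e_b\otimes\mathbf 1$ when $k=3$. These vectors are fixed, so $U=I$. ∎

**Definition 4.2.** A function $L:X^3\to\mathbb C$ is *Latin* if:

- (L1) $L(a,m,b)=L(b,m,a)$;
- (L2) fixing any one variable gives a unitary matrix;
- (L3) summing over any one variable gives $1$;
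- (L4) for each $a$ there is an $m$ with $L(a,m,a)=1$.

One example is the indicator of $a+b=m$ in an abelian group. Another, in a group of odd order, is the indicator of $a+b=2m$. In general the entries need not be $0$ or $1$.

**Theorem 4.3.** If a Latin function $L$ is available, then
$$\chi(e_a\otimes e_b)=\sum_{m,c,d}L(a,m,b)\,\overline{L(a,m,c)}\,L(c,m,d)\ e_c\otimes e_d\tag{4}$$
is an available crossover.

*Proof.* The operator is the composition of three steps,
$$(a,b)\to(a,m)\to(c,m)\to(c,d).$$
Each step changes one wire under the control of the other. It is a planar gadget, and it is unitary by (L2).

By (L4) and (L2), the three steps send $(a,a)$ to $(a,m)$, $(a,m)$ and $(a,a)$, each with coefficient $1$. So $\chi\Delta=\Delta$.

Summing (4) over $a$ gives $\delta_{bc}\sum_mL(c,m,d)=\delta_{bc}$. Summing it over $b$ gives $\sum_m\overline{L(a,m,c)}L(d,m,c)=\delta_{ad}$. Hence, for every $x\in V$,
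$$\chi(\mathbf 1\otimes x)=x\otimes\mathbf 1,\qquad\chi(x\otimes\mathbf 1)=\mathbf 1\otimes x.\tag{5}$$
In particular, $\mathbf 1$ is transparent. By (5), Lemma 4.1(b) applies to $\chi^2$ and to $c_{1,2}^{\,3}$. So both are the identity, and $\chi$ satisfies the braid relation.

It remains to show that $\Delta$ is transparent. The contraction
$$U=\chi^\dagger(\Delta^\dagger\otimes I)\,c_{1,2}\,(I\otimes\Delta)$$
fixes every $e_a\otimes e_a$ and every $\mathbf 1\otimes e_a$. It is therefore unitary, by Lemma 4.1(a). Since $c_{1,2}(I\otimes\Delta)$ and $(\Delta\otimes I)\chi$ are isometries, it follows that
$$c_{1,2}(I\otimes\Delta)=(\Delta\otimes I)\chi U.$$
Apply $\mathbf 1^\dagger$ to the first output wire. By (5), the left side becomes $\chi$, while the right side becomes $\chi U$. So $U=I$. ∎

## 5 Dichotomy for matrices of odd order

Let $M$ be connected and nonsingular, of odd order $q$. It is not bipartite, since a nonsingular bipartite matrix has sides of equal size. Take $\mathcal F=\{M\}$. In the three lemmas below, assume that $\mathrm{Pl\text{-}GH}(M)$ is not #P-hard.

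By Theorem 2.4, $M^{\rm mod}$ is positive of rank one, because an odd order leaves no room for a factor $B_i$. So $M$ is obtained from $\Omega=M^{\rm ph}$ by scaling rows and columns. Thus $\Omega$ is nonsingular, and all its entries are roots of unity.

**Lemma 5.1.** Every available positive unary function is constant. Moreover, $\Omega\Omega^\dagger=qI$, and $M$ is a scalar multiple of $\Omega$.

*Proof.* Let $K$ be an available positive definite matrix. Then $K\circ\overline K$ is non-negative, and it is positive definite by the Schur product theorem. By Theorem 2.4, the size of each of its components is a power of two. As $q$ is odd, some component is a single color. In other words, some $e_y$ is an eigenvector of $K$.

Let $s>0$ be available, and apply this to $K_j=\Omega^\dagger\operatorname{diag}(s)^j\,\Omega$ for $j=1,\dots,q+1$. The same $y$ occurs for two exponents $j\ne j'$. Then $\operatorname{diag}(s)^j\Omega e_y$ and $\operatorname{diag}(s)^{j'}\Omega e_y$ are both proportional to $(\Omega^\dagger)^{-1}e_y$. Since $\Omega e_y$ has no zero entry, $s$ is constant.

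Now take $K=\Omega\Omega^\dagger$, whose diagonal entries equal $q$. The function $\sum_b|K(a,b)|^2$ is constant, and it equals $q^2$ at a component of size one. So $K=qI$. Finally, the diagonal of $M^{\rm mod}$ is constant, so $M^{\rm mod}$ is constant. ∎

**Lemma 5.2.** Every available function $v\ge0$ with $v(a,a)=1$ for all $a$ takes only the values $0$ and $1$. In particular, (P) holds.

*Proof.* Apply Theorem 2.4 to $K=vv^{\mathsf T}$, whose diagonal is positive. The row sums of the support of $K$ are the sizes of its components. By Lemma 5.1 these sizes are equal, hence odd. So every component has rank one.

The diagonal of $K$ is also constant. Therefore any two rows of $v$ are equal or have disjoint supports. If $v(a,b)\ne0$, then rows $a$ and $b$ are equal, and $v(a,b)=v(b,b)=1$. ∎

**Lemma 5.3.** A Latin function is available.

*Proof.* First we show that $\Omega^{\circ2}$ has orthogonal rows. Apply Lemma 5.2 to the squared moduli of the entries of $\frac1q\Omega^{\circ2}(\Omega^{\circ2})^\dagger$. It shows that any two rows of $\Omega^{\circ2}$ are orthogonal or proportional. If distinct rows $a,b$ were proportional, then $\Omega(a,y)/\Omega(b,y)$ would take only values $\pm\gamma$, for some $\gamma\neq0$. These $q$ values sum to zero, which is impossible for odd $q$.

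Now define
$$L_0(a,m,b)=\frac1q\sum_y\Omega(a,y)\,\overline{\Omega(m,y)}^{\,2}\,\Omega(b,y),\qquad t(a,b)=\sum_mL_0(a,m,b).$$
The function $L_0$ satisfies (L1) and (L2). Also,
$$L_0(a,m,a)=L_0(a,m,m)=\delta_{am}.$$
So $t(a,a)=1$, and $|t|^2$ is 0-1 valued by Lemma 5.2. By unitarity, $\sum_b|t(a,b)|^2=q$. Hence $|t|=1$ everywhere.

Put $L(a,m,b)=L_0(a,m,b)\,\overline{t(a,b)}$, a planar gadget. It satisfies (L1) and (L4), and it is unitary when $a$ or $b$ is fixed. By construction its sum over $m$ is $1$. A unitary matrix whose column sums are $1$ also has row sums $1$, so (L3) follows.

It remains to fix $m$. Let $L_m=(L(a,m,b))_{a,b}$ and $A_m=L_m^\dagger L_m$. The diagonal entries of $A_m$ are $1$, and $A_me_m=e_m$. The function
$$v(m,b)=(A_m^2)_{bb}=\sum_{b'}|(A_m)_{bb'}|^2$$
is available, being the diagonal of the two-wire gadget $\sum_mE_m\otimes A_m^2$. It satisfies $v\ge1$ and $v(m,m)=1$. Lemma 5.2 gives $v=1$, so $A_m=I$. ∎

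**Theorem 5.4.** Let $M$ be a connected nonsingular symmetric matrix of odd order with complex algebraic entries. Then $\mathrm{Pl\text{-}GH}(M)$ is polynomial-time computable or #P-hard. If it is not #P-hard, then:

- $M$ is a scalar multiple of a Hadamard matrix whose entries are roots of unity;
- $\mathrm{Pl\text{-}GH}(M)$ is equivalent to a #CSP that is polynomial-time computable on all instances.

*Proof.* Suppose the problem is not #P-hard. Lemma 5.1 gives the form of $M$. Lemmas 5.2 and 5.3 and Theorem 4.3 give a crossover. Now apply Theorem 3.6. ∎

## 6 Dichotomy with a pinned color

Allowing the input to precolor vertices with a color $z$ means adding $e_z$ to the language. This rules out the factors $B_i$ in the component of $z$.

**Lemma 6.1.** Suppose $\mathrm{Pl}(\mathcal F)$ is not #P-hard and $e_z$ is available. Let $F$ be an available binary function whose row $z$ is nonzero. In the bipartite graph of nonzero entries of $F$, let $R$ and $C$ be the rows and columns in the component of row $z$. Then $F$ has no zero on $R\times C$, and every ratio
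$$\frac{F(a,b)F(a',b')}{F(a,b')F(a',b)}\qquad(a,a'\in R,\ b,b'\in C)$$
is a root of unity.

*Proof.* Let $K=F^{\rm mod}(F^{\rm mod})^{\mathsf T}$. Its component on $R$ has the form $xx^{\mathsf T}\otimes B$ of Theorem 2.4, where $B$ is the product of the $B_i$. In any matrix of this form, all classes of proportional rows have the same largest diagonal entry.

With $D=\operatorname{diag}(Ke_z)$, the matrix $DKD$ is available and has the same classes on $R$. Its largest diagonal entry in class $c$ is a constant times $B(c_z,c)^2$, where $c_z$ is the class of $z$. By Theorem 2.4 this is independent of $c$, so there are no factors $B_i$. Hence $F^{\rm mod}$ has rank one on $R\times C$, and the claim follows. ∎

Fix a nonzero connected component of a symmetric matrix $M$.

- If it is not bipartite, let $X_0=Y_0$ be its set of colors, and choose $x_0=y_0$ in it.
- If it is bipartite, let $X_0,Y_0$ be its sides, and choose $x_0\in X_0$ and $y_0\in Y_0$.

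Put $\mathcal F=\{M,e_{x_0},e_{y_0}\}$. In the next three lemmas, assume that $\mathrm{Pl}(\mathcal F)$ is not #P-hard.

Let $f(i)=M(i,y_0)$ and $g(j)=M(x_0,j)$. By Lemma 6.1,
$$H_0(i,j)=\frac{M(i,j)\,M(x_0,y_0)}{f(i)\,g(j)}\qquad(i\in X_0,\ j\in Y_0)$$
is a matrix of roots of unity. It is available, and its row $x_0$ and column $y_0$ consist of ones. Call two rows, or two columns, *twins* if they are equal in $H_0$.

**Lemma 6.2.** Let $A$ be available on $X_0\times X_0$. Suppose row $x_0$ is nonzero and supported on twins of $x_0$. Then each row of $A$ is supported in a single twin class.

*Proof.* Put $F(a,y)=\sum_b|A(a,b)|^2H_0(b,y)$. Row $x_0$ of $F$ is a positive constant. If row $a$ of $A$ is nonzero, then $F(a,y_0)=\sum_b|A(a,b)|^2>0$. Lemma 6.1 gives $|F(a,y)|=F(a,y_0)$ for every $y$. This is equality in the triangle inequality, so all $b$ with $A(a,b)\ne0$ are twins. ∎

Let $X$ and $Y$ be the sets of twin classes, and let $H$ be the induced matrix. Write $0$ for the classes of $x_0$ and $y_0$.

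**Lemma 6.3.** We have $|X|=|Y|=n$ for some $n$, and $HH^\dagger=nI$. The twin classes on each side have equal sizes.

*Proof.* The matrix $K=H_0H_0^\dagger$ has constant diagonal $|Y_0|$. If $K(x_0,b)\ne0$, Lemma 6.1 gives $|K(x_0,b)|=|Y_0|$, so $b$ is a twin of $x_0$. By Lemma 6.2, rows of $H_0$ that are not twins are orthogonal. The same holds for columns, so $H$ is square and invertible.

Let $D$ be the diagonal matrix of column class sizes. Then $HDH^\dagger=|Y_0|I$. Hence $D^{-1}=H^\dagger H/|Y_0|$, which has constant diagonal. The row classes are treated in the same way. ∎

Call a function of twin classes available if its pullback is available. By Lemma 6.3, evaluating a gadget on classes changes its value only by a known factor. So we may compute on $X$ and $Y$.

Up to a known scalar, $Z_M$ on this component is a sum over classes. Each edge has weight $H$, and a vertex of degree $d$ has weight
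$$w_d(x)=\sum_{i\in x}f(i)^d\quad\text{on }X,\qquad w'_d(y)=\sum_{j\in y}g(j)^d\quad\text{on }Y.\tag{6}$$
These weights are available. For instance, the pullback of $w_d$ is $H_0H_0^\dagger f^{\circ d}/|Y_0|$.

**Lemma 6.4.** Up to scalar multiples, there are only finitely many functions $w_d$ and $Hw'_d$.

*Proof.* Let $w\ne0$ be an available unary function on $X$. Put $p=w^{\rm mod}$ and
$$K(y,y')=\sum_xp(x)H(x,y)\overline{H(x,y')}.$$
The diagonal of $K$ is the constant $\sum_xp(x)$. By Lemma 6.1, each nonzero $K(0,y')$ has this same modulus. For such $y'$, the function $H(\cdot,y')$ is constant on the support of $p$. The inversion formula
$$p(x)=\frac1n\sum_{y'}K(0,y')H(x,y')$$
now shows that $p$ is constant on its support.

So all ratios of nonzero values of $w$ are roots of unity. For $w_d$ and $Hw'_d$, these ratios lie in the number field generated by the entries of $M$. That field contains only finitely many roots of unity. ∎

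**Theorem 6.5.** Let $M$ be a connected symmetric matrix with complex algebraic entries. Fix any one color if $M$ is not bipartite, and any one color on each side if it is. Computing $Z_M$ on planar graphs in which vertices may be precolored with these colors is polynomial-time computable or #P-hard.

*Proof.* The case $M=0$ is trivial. Otherwise, assume the problem is not #P-hard, and define
$$L(a,m,b)=\frac1n\sum_yH(a,y)\overline{H(m,y)}H(b,y).\tag{7}$$
Conditions (L1)–(L3) follow from Lemma 6.3 and the row and column of ones in $H$. Since $L(0,m,0)=\delta_{m0}$, Lemma 6.2 shows that each $L(a,\cdot,a)$ has at most one nonzero entry. By (L3) there is such an entry and it equals $1$. So $L$ is Latin.

Let $\mathcal G$ be the language on $X$ consisting of $L$, $\overline L$, $e_0$, and representatives of the functions in Lemma 6.4. If $M$ is not bipartite, include $H$ as well. Then $\mathcal G$ is self-adjoint, and $\mathrm{Pl}(\mathcal G)\le\mathrm{Pl}(\mathcal F)$.

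For the converse, use (6). A precolored vertex has a weight proportional to $e_0$. In the non-bipartite case we already have an instance over $\mathcal G$. In the bipartite case, treat each connected input and each of its at most two assignments of sides separately. The identity
$$H(a,y)H(b,y)=\sum_mL(a,m,b)H(m,y)$$
merges two consecutive edges at a vertex on side $Y$. Repeating this replaces the vertex by a planar tree of copies of $L$. The tree ends in the unary function $Hw'_d$, or in a multiple of $He_0=\mathbf 1$ if the vertex is precolored. Thus $\mathrm{Pl}(\mathcal F)\equiv\mathrm{Pl}(\mathcal G)$.

Finally, $\mathcal G$ satisfies (P). Indeed, for $v$ as in (P), Lemma 6.1 gives $v(a,b)v(b,a)=1$, and hence $v=1$. Theorems 4.3 and 3.6 finish the proof. ∎

When one color does not interact with any color, the pin comes for free and the criterion takes a simple form.

**Corollary 6.6.** Let $M$ be a symmetric matrix with complex algebraic entries and a row of ones. Suppose there is a symmetric $\widetilde M$ such that $\mathrm{GH}(\widetilde M)$ is polynomial-time computable and $Z_M(G)=Z_{\widetilde M}(G)$ for all planar $G$. Then $\mathrm{Pl\text{-}GH}(M)$ is polynomial-time computable. Otherwise it is #P-hard.

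*Proof.* The first assertion is immediate. Assume $\mathrm{Pl\text{-}GH}(M)$ is not #P-hard, and let row $z$ consist of ones. By Theorem 2.4, the constant row forces $M^{\rm mod}$ to be all ones. So the entries of $M$ are roots of unity.

The function $|M\mathbf 1|^2$ is maximal exactly on the rows equal to row $z$. By Lemma 2.2(b), we can restrict a vertex to these rows. Up to a constant, this is the same as precoloring it with $z$. The preceding results now give $M=H\otimes J$ after renaming colors, where $J$ is an all-ones matrix. They also give the crossover $\chi$ of (4) and (7).

We claim that $H$ is transparent. Directly from (4) and (7), $\chi$ exchanges $e_0$ with any vector. Let $D$ be the diagonal operator on $V\otimes V$ with entries $H(a,b)$. The unitary
$$U=c_{1,2}^\dagger(D^\dagger\otimes I)\,c_{1,2}\,(I\otimes D)$$
then fixes every basis vector $(w,a,b)$ with a coordinate equal to $0$.

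Let $v(w,a)$ be the average over $b$ of the diagonal entries of $U$. It is available and equals $1$ when $w=0$ or $a=0$. By Lemma 6.1, $|v|=1$ everywhere. So the diagonal entries being averaged are all equal, and the entry at $b=0$ is $1$. Hence $U=I$, proving the claim.

The matrix $\widetilde H=\Phi(H)$ is symmetric, since $\Phi$ preserves transposition by cups and caps. By Lemma 3.2, $\widetilde M=\widetilde H\otimes J$ agrees with $M$ on planar graphs, and $\mathrm{GH}(\widetilde M)\le\mathrm{Pl\text{-}GH}(M)$. By Theorem 2.5, $\mathrm{GH}(\widetilde M)$ is polynomial-time computable. ∎

**Remark.** For real matrices, agreement on all planar graphs is quantum isomorphism [MR20, CY24].

## 7 Two apex vertices

A graph is *2-apex* if deleting at most two vertices makes it planar. Write $\mathrm{GH}_2(M)$ for the restriction of $\mathrm{GH}(M)$ to these graphs.

**Lemma 7.1.** For any colors $z_1,z_2$, we have $\mathrm{Pl}(\{M,e_{z_1},e_{z_2}\})\le\mathrm{GH}_2(M)$.

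*Proof.* Consider graphs with two labeled vertices whose removal leaves a planar graph. Such a graph $G$ has a signature $G(i,j)$, the partition function with the labeled vertices colored $i$ and $j$. After merging the precolored vertices of an instance, our task is to compute $G(z_1,z_2)$.

Gluing two such graphs at their labels stays within the class and multiplies signatures. So the signatures span a unital algebra of functions on $[q]^2$. Let $S$ be the set of pairs that no signature distinguishes from $(z_1,z_2)$. The indicator of $S$ lies in the algebra, so it is a fixed linear combination $\sum_i\gamma_iG_i$. Writing $G\cdot G_i$ for the glued graph, we get
$$\sum_i\gamma_iZ_M(G\cdot G_i)=|S|\,G(z_1,z_2).$$
∎

**Theorem 7.2.** For every symmetric matrix $M$ with complex algebraic entries, $\mathrm{GH}(M)\equiv\mathrm{GH}_2(M)$. In particular, whenever $\mathrm{GH}(M)$ is #P-hard, it is #P-hard on $K_7$-minor-free graphs.

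*Proof.* The function $Z_M$ is computable with a #P oracle. So we may assume that $\mathrm{GH}_2(M)$ is not #P-hard. For connected inputs, $Z_M$ is a sum over the components of $M$. Fix a nonzero component. By Lemma 7.1, the analysis of Section 6 applies to it.

We show that the rows of $H$ are closed under entrywise multiplication. Let $\Omega=M^{\rm ph}$, which differs from $H_0$ on $X_0\times Y_0$ by row and column factors of modulus one. For $a,b,c,d\in X_0$, put
$$Q(a,b,c,d)=\Big|\frac1{|Y_0|}\sum_y\Omega(a,y)\overline{\Omega(b,y)}\,\Omega(c,y)\overline{\Omega(d,y)}\Big|^2.$$
Let $t$ be the size of a twin class in $X_0$. By Lemma 6.3, $0\le Q\le1$, and the sum of $Q$ over any one argument is $t$. If one of $a,c$ equals one of $b,d$, then $Q$ is the indicator that the other two arguments are twins.

Fix $x_1\in X_0$, and now use the two pins $x_0,x_1$. The functions
$$s(c)=\sum_dQ(x_1,x_0,c,d)^2,\qquad C(a,d)=\sum_cs(c)\,Q(a,x_0,c,d)$$
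are available. For $C$, the gadget is $K_{2,3}$ with $a,d$ on the outer face, together with pendant precolored vertices and the weight $s$.

We have $0<s\le t$ and $s(x_0)=t$. It follows that $C$ is positive on $X_0\times X_0$, and
$$C(a,a)=t^2,\qquad C(x_0,a)=t\,s(a),\qquad C(a,x_0)\le t^2.$$
Lemma 6.1 gives
$$t^4=C(a,a)C(x_0,x_0)=C(a,x_0)C(x_0,a)\le t^3s(a).$$
So $s=t$ everywhere, and $Q(x_1,x_0,c,d)$ is always $0$ or $1$. Thus the product of rows $x_1$ and $c$ of $H_0$ is proportional to a row. It equals that row, because column $y_0$ consists of ones.

The rows of $H$ therefore form an abelian group, and (7) is its addition table. The operator (4) is then the ordinary swap on $X$.

Return to the pins $x_0,y_0$. Given any connected graph, express its partition function using (6), and draw it in the plane. In the bipartite case, place each factor $H$ next to its endpoint on side $Y$, so that all crossings are between wires carrying values in $X$. Replace each crossing by (4). This gives $\mathrm{GH}(M)\le\mathrm{GH}_2(M)$.

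The last assertion holds because 2-apex graphs have no $K_7$ minor. ∎

## 8 Implications and Future Work

The obstruction found in [CMY26] is that planar gadgets need not separate colors. Theorem 3.6 shows that separation is unnecessary once a crossover exists, since the problem can be moved to another domain on which crossings are genuine. In the classes treated by Theorems 5.4 and 6.5, every tractable planar problem is obtained in this way from a tractable #CSP. Theorem 7.2 shows that no specifically planar algorithm for $\mathrm{GH}(M)$ survives two extra vertices, unless #P-hard problems are polynomial-time computable.

We have not classified $\mathrm{Pl\text{-}GH}(M)$ for all complex matrices, or even for all real ones. Without a pinned color, two cases remain: singular matrices, and matrices of even order. We also make no claim that the criterion in Theorems 5.4 and 6.5 is decidable.

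Even order requires another idea, for two reasons. First, the factors $B_i$ of Theorem 2.4 can occur together with complex phases. Second, a crossover need not exist. Consider the Hadamard matrix $J-2I$ of order four. Its planar gadgets with four legs span the 14-dimensional space of noncrossing partitions. By Lemma 3.2, a crossover would generate all 15 partitions of four legs as linearly independent tensors. A natural next step is a version of Theorem 3.6 without the condition $\chi\Delta=\Delta$, in which the algebra of colors may become noncommutative.
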